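\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\title{The hard Lefschetz isomorphism for pseudoeffective\\ line bundles from the local $L^2$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\partial\overline{\partial}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ker}{Ker}
\begin{document}
\maketitle

\begin{abstract}
X.~Wu proved that the hard Lefschetz map of Demailly, Peternell and Schneider restricts to an isomorphism on the sections that are parallel for the singular Chern connection. We give a short proof, which includes the surjectivity of the map. We solve the $\dbar$-equation on a ball for the representative of least norm of a class, using a Gaussian weight, and expand one square. This shows that the solutions converge to an explicit form, and holomorphicity follows. The argument replaces both the approximation of the metric and the approximation of harmonic forms used in earlier proofs.
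\end{abstract}

\section{Introduction}

This note gives a simpler proof of the main result of \cite{Wu19}, which describes the inverse of the hard Lefschetz map of a pseudoeffective line bundle. The usual obstacle is that the Bochner formula cannot be applied directly to a form that is harmonic for a singular metric. We show that the classical $L^2$ existence theorem on a ball can be used in its place.

Throughout, $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$, and $0\le q\le n$. We fix a holomorphic line bundle $L$ with a singular hermitian metric $h$ of semipositive curvature. Thus $h=e^{-\varphi}$ in a local trivialization, with $\varphi$ plurisubharmonic (psh) and locally integrable. Recall that $d\varphi\in L^1_\loc$.

\begin{definition}
The multiplier ideal sheaf $\cI(h)$ consists of the holomorphic germs $f$ with $|f|^2e^{-\varphi}\in L^1_\loc$. A holomorphic $L$-valued form $v$ is called parallel if the form
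$$\partial_hv=\partial v-\partial\varphi\wedge v,$$
which has $L^1_\loc$ coefficients, is zero as a current.
\end{definition}

\begin{theorem}[\cite{DPS01}]\label{t1}
Exterior multiplication by $\omega^q$ defines a surjection
$$\Phi^q_{\omega,h}:H^0(X,\Omega_X^{n-q}\otimes L\otimes\cI(h))\longrightarrow H^q(X,\Omega_X^n\otimes L\otimes\cI(h)).$$
\end{theorem}

Earlier versions are due to Enoki \cite{Eno93} and Mourougane \cite{Mou99} for smooth metrics, and to Takegoshi \cite{Tak97} for nef bundles. Theorem \ref{t1} will be reproved here, as a consequence of the next statement. As recalled in section 2, each class in the target has a unique representative of least $L^2$ norm with respect to $\omega$ and $h$.

\begin{theorem}\label{t2}
Write the representative of least norm of a class as $u=\omega^q\wedge v$, with $v$ of bidegree $(n-q,0)$. Then $v$ belongs to $H^0(X,\Omega_X^{n-q}\otimes L\otimes\cI(h))$ and is parallel. Every preimage of the class produced by the construction of \cite{DPS01} is equal to $v$, and is therefore parallel.
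\end{theorem}

\begin{theorem}\label{t3}
The map $\Phi^q_{\omega,h}$ restricts to a linear isomorphism
$$H^0(X,\Omega_X^{n-q}\otimes L\otimes\cI(h))\cap\Ker\partial_h\longrightarrow H^q(X,\Omega_X^n\otimes L\otimes\cI(h)).$$
\end{theorem}

These statements contain Theorems 2 and 3 of \cite{Wu19}.\footnote{We correct two misprints. The connection is printed there as $\partial+\partial\varphi\wedge\bullet$, whereas $h=e^{-\varphi}$ requires a minus sign. Also, $\cI(h)$ is missing from the display of Theorem 3, although it is present in the proof. It cannot be omitted: if $s\ne0$ is a section of $L=\cO(1)$ on $\mathbb P^1$ and $\varphi=\log|s|^2$, then $s$ is parallel but $H^1(\mathbb P^1,\Omega^1\otimes L)=0$.} The proofs in \cite{DPS01,Wu19} use an equisingular approximation of $h$, complete K\"ahler metrics on Zariski open sets, and two successive weak limits of harmonic forms. The description of the preimage by the representative of least norm is also known. Qing and Zhou proved that $v$ is holomorphic, even on holomorphically convex manifolds (see \cite[Theorem 1.7]{QSZ26}). Watanabe \cite{Wat26} proved this and the isomorphism for vector bundles. Both works rely on equisingular approximation.

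The closest earlier argument is that of Chen, Shao, Wang and Zhou \cite[Proposition 3.1]{CSWZ26}, which needs only local regularization. They smooth $\varphi$, construct forms for the smooth weights that approximate $u$, $\dbar u$ and $\dbar^*u$ simultaneously, and pass to the limit in Siu's $\ddbar$-Bochner formula. When their auxiliary vector bundle is trivial, the resulting inequality gives $\dbar v=0$.

All these proofs start from the $L^2$ Dolbeault description of the cohomology, and hence from H\"ormander's estimate on a ball. Our observation is that this estimate, with its usual constant, already implies $\dbar v=0$. Once it is granted, one needs no smoothing of $\varphi$, no Bochner formula, no Hilbert adjoint of $\dbar$ and no weak compactness. The metric $h$ and the form $u$ stay fixed.

Two ideas in this argument come from elsewhere. The distribution $\mu$ of section~3 is the one in Siu's method \cite{Siu82,Ber02}, and its positivity for singular metrics is contained in \cite{CSWZ26}. Testing a sharp $L^2$ estimate against concentrating weights is the device behind the converses of H\"ormander's theorem in \cite{Ber98,DNWZ23}, where it detects the sign of the curvature.

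In section 4 we recover the geometric application given in \cite{Wu19}.

\begin{theorem}\label{t4}
If $v$ is a parallel holomorphic $L$-valued form, then the holomorphic vector fields $\xi$ with $\iota_\xi v=0$ form a saturated coherent subsheaf of $T_X$ that is closed under the Lie bracket.
\end{theorem}

\section{The covariant derivative and minimal forms}

For $q=0$ the Lefschetz map is the identity, and $\partial_hv=0$ for degree reasons. We therefore assume $q\ge1$.

Put $dV=\omega^n/n!$. Norms are normalized so that the forms $dz_I\wedge d\bar z_J$ are orthonormal at a point where $\omega=\ii\sum dz_k\wedge d\bar z_k$. By the pointwise Lefschetz theorem, $\omega^k\wedge\bullet$ is a bundle isomorphism from degree $n-k$ to degree $n+k$. For $L$-valued forms we write $\{f,s\}_h=f\wedge\bar s\,e^{-\varphi}$. If $f$ has bidegree $(n,k)$ and $s$ has bidegree $(n-k,0)$, a computation on monomials gives
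\begin{equation}\label{pair}
|\omega^k\wedge s|_h=k!\,|s|_h,\qquad \{f,s\}_h=c_{n,k}\,\langle f,\omega^k\wedge s\rangle_h\,dV,
\end{equation}
with a constant $c_{n,k}\ne0$.

We use the classical $L^2$ estimate in the following form; see \cite{Hor65,Dem82} or \cite[Corollary 5.3]{Dem12}.

\begin{proposition}[H\"ormander, Demailly]\label{hor}
Let $\omega$ be any K\"ahler form on a ball $B\subset\C^n$, and let $\phi$ be a psh function on $B$ with $\ii\ddbar\phi\ge t\omega$ for a constant $t>0$. If $f$ is a $\dbar$-closed $(n,q)$-form, $q\ge1$, and $|f|^2e^{-\phi}$ is integrable, then $f=\dbar a$ for an $(n,q-1)$-form $a$ with
$$qt\int_B|a|^2e^{-\phi}\,dV\le\int_B|f|^2e^{-\phi}\,dV.$$
\end{proposition}

Write $\|f\|^2=\int_X|f|_h^2\,dV$. Let $K^q$ be the space of measurable $L$-valued $(n,q)$-forms $f$ with $\|f\|^2+\|\dbar f\|^2<\infty$, where $\dbar$ acts on currents. It is a Hilbert space, because $h$ dominates a smooth metric. By Proposition \ref{hor}, the corresponding sheaves form a fine resolution of $\Omega_X^n\otimes L\otimes\cI(h)$. Hence
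$$H^q(X,\Omega_X^n\otimes L\otimes\cI(h))=(K^q\cap\Ker\dbar)/\dbar K^{q-1},$$
and $\Phi^q_{\omega,h}(v)$ is the class of $\omega^q\wedge v$. The sheaf $\cI(h)$ is coherent \cite{Nad90}, so this quotient has finite dimension by the Cartan--Serre theorem. A bounded operator between Hilbert spaces with finite dimensional cokernel has closed range. Thus each class has a unique representative $u$ of least norm, characterized by
\begin{equation}\label{min}
\int_X\langle\dbar a,u\rangle_h\,dV=0\qquad\text{for all }a\in K^{q-1}.
\end{equation}
We call a closed form $u\in K^q$ \emph{minimal} if it satisfies \eqref{min}.

The next proposition identifies parallelism with minimality. This relation underlies the proof of injectivity in \cite{Wu19} and is treated for vector bundles in \cite[\S8.2]{Wat26}. We give a full proof, since the integration by parts against $e^{-\varphi}$ has to be justified. A related argument appears in \cite{Dem02}.

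\begin{proposition}\label{par}
A section $v\in H^0(X,\Omega_X^{n-q}\otimes L\otimes\cI(h))$ is parallel if and only if $\omega^q\wedge v$ is minimal.
\end{proposition}

\begin{proof}
Choose a smooth metric $h_0$ on $L$, indicated below by the index $0$, and write $h=h_0/\sigma$ with $\sigma=e^\psi$. Then $\partial_hv=\partial_0v-\partial\psi\wedge v$. Since $\psi\in W^{1,1}$ is bounded above, the chain rule gives $d\sigma=\sigma\,d\psi$.

A bounded subharmonic function $f\ge0$ lies in $W^{1,2}_\loc$, as one sees by applying $2|\nabla f|^2\le\Delta(f^2)$ to its convolutions. With $f=e^{\varphi/2}$, this shows that $\sqrt\sigma\,d\psi\in L^2$ and $\sigma\in W^{1,2}$. We shall use the Stokes formula
\begin{equation}\label{stokes}
\int_X\{\dbar a,s\}_0=(-1)^{n+q}\int_X\{a,\partial_0s\}_0
\end{equation}
for $a$ of bidegree $(n,q-1)$ with $a,\dbar a\in L^2(h_0)$, and $s\in W^{1,2}$ of bidegree $(n-q,0)$. For smooth $s$ it is the definition of $\dbar a$, and it extends by density.

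Suppose that $\omega^q\wedge v$ is minimal. For a smooth $L$-valued $(n,q-1)$-form $\tau$, the form $\sigma\tau$ lies in $K^{q-1}$, because $\sqrt\sigma\,d\psi\in L^2$. By \eqref{pair}, \eqref{min} and \eqref{stokes},
$$0=\int_X\{\dbar(\sigma\tau),v\}_h=\int_X\{\dbar\tau+\dbar\psi\wedge\tau,v\}_0=(-1)^{n+q}\int_X\{\tau,\partial_hv\}_0.$$
Hence $\partial_hv=0$.

Conversely, suppose that the smooth form $\gamma=\partial_0v$ equals $\partial\psi\wedge v$. For $\eps>0$ we then have $\partial_0\big(v/(\sigma+\eps)\big)=k_\eps\gamma$, where $k_\eps=\eps/(\sigma+\eps)^2$. So \eqref{stokes} reads
\begin{equation}\label{eps}
\int_X\frac{\{\dbar a,v\}_0}{\sigma+\eps}=(-1)^{n+q}\int_Xk_\eps\{a,\gamma\}_0.
\end{equation}
First take $a=\omega^{q-1}\wedge\gamma$. Since $\dbar\gamma=\Theta_{L,h_0}\wedge v$, we have $|\dbar a|_0\le C|v|_0$, and \eqref{pair} gives
$$\int_Xk_\eps|\gamma|_0^2\,dV\le C'\|v\|^2$$
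uniformly in $\eps$. Now take any $a\in K^{q-1}$. As $k_\eps\le1/\sigma$ and $k_\eps\to0$ almost everywhere, dominated convergence gives $\int_Xk_\eps|a|_0^2\,dV\to0$ when $\eps\to0$. By the Cauchy--Schwarz inequality, the right side of \eqref{eps} tends to $0$. The left side tends to $\int_X\{\dbar a,v\}_h$, again by dominated convergence. By \eqref{pair}, $\omega^q\wedge v$ is minimal.
\end{proof}

\begin{proof}[Proof of theorem \ref{t3}, assuming theorem \ref{t2}]
Theorem \ref{t2} provides a parallel preimage of every class. If $v$ is parallel and its image is zero, then $\omega^q\wedge v$ is the minimal representative of the zero class, by Proposition \ref{par}. Thus $\omega^q\wedge v=0$, and $v=0$.
\end{proof}

\section{Proof of theorem 2}

Let $u=\omega^q\wedge v$ be minimal, and put $w=\omega^{q-1}\wedge v$, so that $u=\omega\wedge w$. If $\rho$ is a local potential of $\omega$, that is $\ii\ddbar\rho=\omega$, then
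\begin{equation}\label{prim}
\dbar(-\ii\,\partial\rho\wedge w)=u+\ii\,\partial\rho\wedge\dbar w
\end{equation}
as currents. So if $v$ is holomorphic, $-\ii\,\partial\rho\wedge w$ solves $\dbar a=u$. We argue in the opposite direction, by showing that this form is a limit of solutions given by Proposition \ref{hor}.

At a point where $\omega=\ii\sum dz_k\wedge d\bar z_k$, the adjoint of $d\bar z_k\wedge\bullet$ is contraction with $\partial/\partial\bar z_k$, and it sends $u$ to $-\ii q\,dz_k\wedge w$. Therefore, for a $(1,0)$-form $\alpha$ and an $L$-valued $(n,q-1)$-form $a$,
\begin{equation}\label{alg}
\langle\bar\alpha\wedge a,u\rangle_h=q\,\langle a,-\ii\alpha\wedge w\rangle_h,\qquad
\langle\ii\alpha\wedge\bar\alpha\wedge w,u\rangle_h=q\,|\alpha\wedge w|_h^2.
\end{equation}
The second identity is the first with $a=-\ii\alpha\wedge w$. For a smooth real function $\chi$ on $X$, set
$$\mu(\chi)=\int_X\langle\ii\ddbar\chi\wedge w,u\rangle_h\,dV.$$
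This number is real by \eqref{alg}. Since $|w|_h\le C|u|_h$, the functional $\mu$ is continuous for the $C^2$ norm. Clearly $\mu(1)=0$.

Fix a point of $X$ and coordinates $z$ centered there. After a linear change of coordinates and the subtraction of a pluriharmonic polynomial, a potential of $\omega$ takes the form $\rho=|z|^2+O(|z|^3)$. Choose a ball $B$ centered at $0$ such that, near $\overline B$, the bundle $L$ is trivial and the real Hessian of $\rho$ is positive definite. For $x\in B$ put
$$\rho_x(z)=\rho(z)-\rho(x)-d\rho(x)\cdot(z-x).$$
This is again a potential of $\omega$. It vanishes at $x$ and is positive elsewhere on $\overline B$. Let $\theta\in C_c^\infty(B)$ be real and equal to $1$ on a smaller concentric open ball $B'$. By continuity, there are $c>0$ and an open ball $V\Subset B'$ centered at $0$ such that, for all $x\in V$,
\begin{equation}\label{gap}
\rho_x\le c\ \text{ on }V,\qquad \rho_x\ge2c\ \text{ on }B\setminus B'.
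\end{equation}
The constants below do not depend on $x\in V$ or on $t\ge1$.

\paragraph{Step 1: expanding a square.}
Put
$$g=e^{-t\rho_x},\qquad \alpha=\theta\,\partial\rho_x-t^{-1}\partial\theta,\qquad b=-\ii\alpha\wedge w.$$
Proposition \ref{hor}, with $\phi=\varphi+t\rho_x$, gives a form $a=a_{x,t}$ on $B$ such that
$$\dbar a=u,\qquad qt\int_B|a|_h^2\,g\,dV\le\int_B|u|_h^2\,g\,dV.$$
The form $\theta ga$, extended by zero, lies in $K^{q-1}$, and $\dbar(\theta ga)=\theta gu-tg\,\bar\alpha\wedge a$. So \eqref{min} and \eqref{alg} give
$$qt\int_B\langle a,b\rangle_h\,g\,dV=\int_B\theta\,|u|_h^2\,g\,dV.$$
Expanding $|a-b|_h^2$ and inserting these two relations, we find
$$qt^2\int_B|a-b|_h^2\,g\,dV\le\int_B\Big(qt^2|b|_h^2+t(1-2\theta)|u|_h^2\Big)g\,dV.$$
We compare the right side with $\mu(\theta g)$. On $B'$ we have $\theta=1$, $\alpha=\partial\rho_x$ and
$$\ii\ddbar(\theta g)=(t^2\,\ii\alpha\wedge\bar\alpha-t\omega)\,g,$$
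so the two integrands are equal there, by \eqref{alg}. On $B\setminus B'$ both are bounded in absolute value by $Ct^2e^{-2ct}|u|_h^2$, by \eqref{gap}. Hence
\begin{equation}\label{key}
qt^2\int_B|a_{x,t}-b|_h^2\,e^{-t\rho_x}\,dV\le\mu(\theta e^{-t\rho_x})+C't^2e^{-2ct}.
\end{equation}

\paragraph{Step 2: $\mu$ vanishes.}
Let $f\in C_c^\infty(V)$ be nonnegative, let $\lambda$ be Lebesgue measure on $\C^n$, and put
$$f_t(z)=t^n\int_Vf(x)\,e^{-t\rho_x(z)}\,d\lambda(x).$$
The left side of \eqref{key} is nonnegative, so integration in $x$ gives
$$\mu(\theta f_t)\ge-C_f\,t^{n+2}e^{-2ct}.$$
By Taylor's formula, $\rho_x(z)=Q_{x,z}(x-z)$, where the real quadratic form $Q_{x,z}$ is positive definite and depends smoothly on $(x,z)\in\overline B\times\overline B$. Set $F(x,z,\xi)=f(x)e^{-Q_{x,z}(\xi)}$, extended by zero for $x\notin V$. Then
$$f_t(z)=\int_{\C^n}F(z+t^{-1/2}\xi,z,\xi)\,d\lambda(\xi).$$
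The derivatives of $F$ in $(x,z)$ of order at most $3$ are uniformly $O(e^{-\delta|\xi|^2})$ for some $\delta>0$. By the mean value theorem, $f_t\to\kappa f$ in $C^2(\overline B)$ as $t\to\infty$, where $\kappa(z)=\int e^{-Q_{z,z}(\xi)}d\lambda(\xi)$ is smooth and positive. It follows that $\mu(\kappa f)\ge0$.

Thus $\mu$ is a nonnegative distribution near every point, and hence on $X$. For any smooth real $\chi$ on the compact manifold $X$, we get
$$\pm\mu(\chi)=\mu\big(\max\nolimits_X|\chi|\pm\chi\big)\ge0.$$
So $\mu=0$.

\paragraph{Step 3: $v$ is holomorphic and parallel.}
On $V$ we have $b=-\ii\,\partial\rho_x\wedge w$, which does not depend on $t$. Since $\mu=0$, \eqref{key} and \eqref{gap} give
$$q\int_V|a_{x,t}-b|_h^2\,dV\le C'e^{-ct}.$$
Thus $a_{x,t}\to b$ as currents on $V$, and $\dbar b=u$ there. By \eqref{prim},
$$\partial\rho_x\wedge\dbar w=0\quad\text{on }V,\qquad\text{for every }x\in V.$$
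The forms $\partial\rho_0-\partial\rho_x=\sum_k\frac{\partial\rho}{\partial z_k}(x)\,dz_k$ have constant coefficients. As $x$ runs over $V$, these coefficients cover a neighborhood of $0$ in $\C^n$, because the Hessian of $\rho$ is nondegenerate. Hence $dz_k\wedge\dbar w=0$ on $V$ for every $k$. The current $\dbar w$ has bidegree $(n-1,q)$, so this forces
$$\omega^{q-1}\wedge\dbar v=\dbar w=0.$$
As $\dbar v$ has degree $n-(q-1)$, the pointwise Lefschetz theorem gives $\dbar v=0$ on $V$. The center of $V$ was arbitrary, so $v$ is holomorphic on $X$. Its coefficients lie in $\cI(h)$, since $q!\,\|v\|=\|u\|<\infty$, and it is parallel by Proposition \ref{par}.

This proves the first assertion of Theorem \ref{t2}, and with it Theorems \ref{t1} and \ref{t3}.

\paragraph{The sections constructed in \cite{DPS01}.}
The last assertion of Theorem \ref{t2} concerns a particular construction of preimages, which we now recall. One takes metrics $h_\eps$ increasing to $h$ as $\eps\downarrow0$ and smooth outside analytic sets $Z_\eps$, and complete K\"ahler metrics $\omega_{\eps,\delta}\ge\omega$ on $X\setminus Z_\eps$. A representative $\beta\in K^q$ of the class has a harmonic projection $\omega_{\eps,\delta}^q\wedge v_{\eps,\delta}$ for the $L^2$ norm $\|\cdot\|_{\eps,\delta}$ defined by $\omega_{\eps,\delta}$ and $h_\eps$. The preimage $\tilde v$ is a weak limit of the $v_{\eps,\delta}$, along subsequences $\delta\to0$ and then $\eps\to0$, in each space $L^2(\omega,h_{\eps_0})$.

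Enlarging the K\"ahler form decreases $L^2$ norms in bidegree $(n,k)$ and increases them in bidegree $(k,0)$, as one sees by diagonalizing the two forms simultaneously. Hence $\beta-u\in\dbar K^{q-1}$ is also $L^2$-exact for $\|\cdot\|_{\eps,\delta}$, and $\beta$ and $u$ have the same harmonic projection. For $\eps\le\eps_0$, \eqref{pair} now gives
$$q!\,\|v_{\eps,\delta}\|_{\omega,h_{\eps_0}}\le q!\,\|v_{\eps,\delta}\|_{\eps,\delta}\le\|u\|_{\eps,\delta}\le\|u\|.$$
Passing to the weak limits and then letting $\eps_0\to0$, we obtain $\|\omega^q\wedge\tilde v\|\le\|u\|$ by monotone convergence. But $\omega^q\wedge\tilde v$ represents the same class as $u$. So it equals $u$, and $\tilde v=v$. \qed

\begin{remark}
The proof that $\dbar v=0$ for a minimal form does not use that $L$ has rank one. It uses only that $h$ locally dominates a smooth metric, and that $he^{-t\rho_x}$ satisfies the estimate of Proposition \ref{hor} on small balls. Both properties are part of the definition of a singular Nakano semipositive vector bundle in \cite[Definition 2.3]{Wat26}. Steps 1--3 therefore also prove that $v$ is holomorphic in that setting, without the approximation theorems developed there.
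\end{remark}

\section{Foliation defined by a parallel section}

\begin{proof}[Proof of theorem \ref{t4}]
The sheaf in question is the kernel of the morphism $\xi\mapsto\iota_\xi v$ between locally free sheaves, so it is coherent and saturated. In a local trivialization of $L$ we have $dv=\partial\varphi\wedge v$ almost everywhere. If $\iota_\xi v=\iota_\eta v=0$, then, as in \cite{Dem02,Wu19}, Cartan's formula gives
$$\iota_{[\xi,\eta]}v=-\iota_\eta\iota_\xi\,dv=-\iota_\eta\iota_\xi(\partial\varphi\wedge v)=0$$
almost everywhere. The left side is holomorphic, so it vanishes identically.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber98} B.~Berndtsson, Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions, \emph{Math. Ann.} 312 (1998), 785--792.

\bibitem{Ber02} B.~Berndtsson, An eigenvalue estimate for the $\dbar$-Laplacian, \emph{J. Differential Geom.} 60 (2002), 295--313.

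\bibitem{CSWZ26} H.~Chen, G.~Shao, W.~Wang and X.~Zhou, Cohomology growth for pseudoeffective line bundles on compact K\"ahler manifolds, arXiv:2611.33601.

\bibitem{Dem82} J.-P.~Demailly, Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 457--511.

\bibitem{Dem02} J.-P.~Demailly, On the Frobenius integrability of certain holomorphic $p$-forms, in \emph{Complex Geometry (G\"ottingen, 2000)}, Springer, 2002, 93--98.

\bibitem{Dem12} J.-P.~Demailly, \emph{Analytic Methods in Algebraic Geometry}, International Press and Higher Education Press, 2012.

\bibitem{DPS01} J.-P.~Demailly, T.~Peternell and M.~Schneider, Pseudo-effective line bundles on compact K\"ahler manifolds, \emph{Internat. J. Math.} 12 (2001), 689--741.

\bibitem{DNWZ23} F.~Deng, J.~Ning, Z.~Wang and X.~Zhou, Positivity of holomorphic vector bundles in terms of $L^p$-estimates for $\dbar$, \emph{Math. Ann.} 385 (2023), 575--607.

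\bibitem{Eno93} I.~Enoki, Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds, in \emph{Einstein Metrics and Yang--Mills Connections}, Dekker, 1993, 59--68.

\bibitem{Hor65} L.~H\"ormander, $L^2$ estimates and existence theorems for the $\dbar$ operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{Mou99} C.~Mourougane, Th\'eor\`emes d'annulation g\'en\'erique pour les fibr\'es vectoriels semi-n\'egatifs, \emph{Bull. Soc. Math. France} 127 (1999), 115--133.

\bibitem{Nad90} A.~M.~Nadel, Multiplier ideal sheaves and K\"ahler--Einstein metrics of positive scalar curvature, \emph{Ann. of Math.} 132 (1990), 549--596.

\bibitem{QSZ26} C.~Qing, H.~Sun and X.~Zhou, An injectivity theorem for log canonical pairs, arXiv:2612.39374.

\bibitem{Siu82} Y.-T.~Siu, Complex-analyticity of harmonic maps, vanishing and Lefschetz theorems, \emph{J. Differential Geom.} 17 (1982), 55--138.

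\bibitem{Tak97} K.~Takegoshi, On cohomology groups of nef line bundles tensorized with multiplier ideal sheaves on compact K\"ahler manifolds, \emph{Osaka J. Math.} 34 (1997), 783--802.

\bibitem{Wat26} Y.~Watanabe, Equisingular approximation of singular Hermitian metrics on vector bundles and its applications, arXiv:2612.37722.

\bibitem{Wu19} X.~Wu, On the hard Lefschetz theorem for pseudoeffective line bundles, arXiv:1911.13253.

\end{thebibliography}
\end{document}
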